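# Collective Graph Exploration in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Sa'ar and Zehavi solved Collective Graph Exploration in time triply exponential in the vertex cover number vc. We give a deterministic algorithm with running time $2^{O(\mathrm{vc}^3)}+O(m)$. We also prove fixed-parameter tractability for the more general parameter vertex integrity, again with a polynomial exponent. A reduction from 3-SAT shows that the exponent of vc cannot be brought below 2 unless the Satisfiability Hypothesis of Stearns and Hunt fails.

## 1. Previous and new results

An instance of **Collective Graph Exploration (CGE)** consists of a connected simple graph $G$ with $n$ vertices and $m\ge1$ edges, a root $r$, and integers $k\ge1$ and $B\ge0$. The question is whether $k$ closed walks from $r$ (the *robots*), each of length at most $B$, can cover all edges. This is the unweighted min–max $k$-Chinese postman problem [2]. It is NP-hard on trees [3].

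The main theorem of Gupta, Sa'ar and Zehavi [1] says that CGE is fixed-parameter tractable in vc. Their running time is
$$2^{2^{2^{O(\mathrm{vc})}}}\log^{O(1)}(k+B+n)+O(\mathrm{vc}\cdot n+m).$$
To my knowledge this is the best previous bound. Their integer program has doubly exponential size, so a faster solver alone cannot make their algorithm single-exponential. They also prove W[1]-hardness in $k$ on trees of treedepth 3.

Let $\tau$ be the number of distinct open neighbourhoods in $G$. Then $2\le\tau\le \mathrm{vc}+2^{\mathrm{vc}}$.

**Theorem 1.** CGE can be solved deterministically in time
$$(\tau\cdot\mathrm{vc})^{O(\mathrm{vc}^2)}+O(m),$$
and hence in time $2^{O(\mathrm{vc}^3)}+O(m)$.

The *vertex integrity* vi is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the order of a largest component of $G-S$. It satisfies $\text{treedepth}\le\mathrm{vi}\le\mathrm{vc}+1$, and it can be bounded while vc is unbounded [4]. The next theorem therefore extends tractability into the range that [1] leaves open.

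**Theorem 2.** CGE can be solved deterministically in time $2^{O(\mathrm{vi}^6)}\,m$.

Both bounds also hold for computing the least feasible budget.

**Theorem 3.** There is a polynomial-time reduction from 3-SAT with $N$ clauses to CGE on bipartite graphs in which both vc and $B$ are $O(\sqrt{N/\log N})$.

An algorithm for CGE running in time $(\tau\cdot\mathrm{vc})^{O(\mathrm{vc}^{2-\varepsilon})}n^{O(1)}$ would thus solve 3-SAT in time $2^{O(N^{1-\varepsilon/2}\log N)}$. This would contradict the Satisfiability Hypothesis [5], which excludes time $2^{O(N^{1-\delta})}$ for every $\delta>0$. Under that hypothesis, the power 2 in the first bound of Theorem 1 is optimal. A recent preprint [6] announces a refutation of the stronger Exponential Time Hypothesis. Nothing here depends on that hypothesis or on its refutation.

**Methods and credit.** The algorithms rest on a new formulation of CGE in which the robots interact with the graph through only $O(\mathrm{vc}^2)$ counts. We solve it by the canonical truncation method of Jansen, Ohnesorge and Schumacher [7], whose argument we reproduce. The reduction uses detecting matrices [9], which were used for lower bounds in [10, 11].

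The one substantial result used without proof is the Lenstra–Kannan theorem [8]: feasibility of an integer program with $p$ variables and bit length $\beta$ can be decided in time $p^{O(p)}\beta^{O(1)}$. Running times are for a word RAM, and $\mathbb N$ includes 0.

## 2. A formulation with few linking constraints

We may assume $k\le m$, since one robot per edge suffices. We may assume $B\le 2m$, since one closed walk of length $2m$ covers $G$.

Fix a set $S\ni r$ of $s$ vertices such that every component of $G-S$ has at most $c$ vertices, where $c\ge1$. For a vertex cover, $c=1$.

### Pieces and excursions

Partition $E(G)$ into *pieces*:

- Each edge inside $S$ is a piece.
- For each component of $G-S$, the edges with an endpoint in that component form a piece.

A piece has at most $q=c(s+c)$ edges.

An *excursion* is a walk of positive length with both ends in $S$ and no internal vertex in $S$. It lies within one piece. Its *type* is $(\{a,b\},\ell)$, where $a,b$ are its ends (possibly equal) and $\ell$ is its length.

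Every excursion can be shortened to length at most
$$L=c(c-1)+2$$
without changing its ends or its set of edges. Indeed, suppose its part inside $G-S$ uses an edge at least three times. Deleting two copies preserves connectivity and degree parities, so Euler's theorem gives a shorter walk with the same ends. Eventually each of the at most $\binom c2$ inner edges is used at most twice.

Let $H$ be the multigraph on $S$, with loops, that has one edge for each type realised by an excursion of length at most $L$. Write $\ell(e)$ for the length of type $e$, and put
$$d=|E(H)|\le s^2L.$$

For a piece $P$, let $X_P\subseteq\mathbb N^{E(H)}$ consist of the type-count vectors of all families of at most $|P|$ excursions in $P$, each of length at most $L$, that cover $P$. This set is nonempty because $G$ is connected.

A *tour* is the edge-multiplicity vector $z\in\mathbb N^{E(H)}$ of a closed walk from $r$ in $H$. The zero vector is allowed. The length of $z$ is $\sum_e\ell(e)z(e)$. By Euler's theorem, whether a vector is a tour depends only on its support and the parities of its entries.

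**Lemma 4.** The instance is feasible if and only if there are tours $z_1,\dots,z_k$ of length at most $B$ and vectors $x_P\in X_P$ such that, coordinatewise,
$$\sum_{i=1}^k z_i\ \ge\ \sum_P x_P. \tag{1}$$

*Proof.* Given a solution, cut its walks into excursions and shorten these as above. Their types form tours $z_i$. For each piece $P$, select at most $|P|$ of the excursions that together cover $P$, and let $x_P$ count their types. Different pieces select different excursions, so (1) holds.

Conversely, choose a covering family realising each $x_P$, and a closed walk in $H$ realising each $z_i$. By (1), the excursions of all the families can be assigned injectively to edge traversals of the same type. Replace each such traversal by its assigned excursion, reversed if necessary. Replace every other traversal by any excursion of its type. The resulting walks in $G$ have the same lengths and cover every piece. ∎

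### Making the tours short

The entries of a tour can be as large as $B$. We now confine this dependence on $B$ to $O(d)$ variables. Put
$$M=2\operatorname{lcm}(1,\dots,L),\qquad \mu_e=M/\ell(e).$$
By Chebyshev's bound, $M=2^{O(L)}$. For a vertex cover, $M=4$.

A *shuttle on $e$* consists of $\mu_e$ traversals of $e$ and has length $M$. Since $\mu_e$ is even, adding a shuttle on an edge in the support of a tour gives another tour. Set
$$Q=\max\{0,\lfloor B/M\rfloor-d\},\qquad B_0=B-QM.$$
Then $0\le B_0<(d+1)M$. Call a tour *short* if its length is at most $B_0$.

Call a family $\mathcal F$ of subsets of $E(H)$ *small* if $\emptyset\in\mathcal F$ and $\sum_{F\in\mathcal F}|F|\le3d$. A small family can be written as a word of length $O(d)$ over $d+1$ symbols, so there are $(d+1)^{O(d)}$ of them.

**Lemma 5.** The instance is feasible if and only if there exist

- a small family $\mathcal F$;
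- for each robot $i$, a short tour $\sigma_i$ and a set $F_i\in\mathcal F$ contained in the support of $\sigma_i$;
- vectors $x_P\in X_P$, and numbers $y_{F,e}\in\mathbb N$ for $e\in F\in\mathcal F$,

such that
$$\sum_{e\in F}y_{F,e}\le Q\cdot|\{i:F_i=F\}|\qquad(F\in\mathcal F),\tag{2}$$
$$\sum_i\sigma_i(e)-\sum_Px_P(e)+\mu_e\sum_{F\ni e}y_{F,e}\ge0\qquad(e\in E(H)).\tag{3}$$

*Proof.* Suppose these objects exist. For each $F$, take $y_{F,e}$ shuttles on each $e\in F$. By (2), we can distribute them among the robots with $F_i=F$ so that each receives at most $Q$. Adding them to the $\sigma_i$ gives tours of length at most $B$. These satisfy (1) by (3).

Conversely, take tours $z_i$ and vectors $x_P$ as in Lemma 4. If $Q=0$, all the tours are short. Otherwise $B_0\ge dM$, so a tour that is not short has an entry $z(e)>\mu_e$. We can then remove a shuttle on $e$ without changing the support. After at most $Q$ removals, the tour is short. Hence
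$$z_i(e)=\sigma_i(e)+\mu_e t_{i,e},\qquad t_{i,e}\in\mathbb N,\qquad \sum_e t_{i,e}\le Q,$$
where $\sigma_i$ is short and has the same support as $z_i$.

Consider the bipartite graph joining robot $i$ to type $e$ whenever $t_{i,e}>0$. If it contains a cycle, alternately increase and decrease the $t_{i,e}$ around the cycle by the same integer until one becomes zero. This preserves all row and column sums and creates no new positive entry. We may therefore assume that the graph is a forest.

Let $F_i=\{e:t_{i,e}>0\}$. Suppose $a$ robots have $|F_i|\ge2$, and their sets have total size $T$. The forest property gives $2a\le T\le a+d-1$, so $T\le2d$. There are also at most $d$ distinct singletons. Thus $\mathcal F=\{\emptyset,F_1,\dots,F_k\}$ is small. The numbers
$$y_{F,e}=\sum_{i:F_i=F}t_{i,e}$$
satisfy (2) and (3). ∎

## 3. The algorithms

The following lemma is a case of the main theorem of [7], and the proof is theirs.

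**Lemma 6.** Let $D,\Delta\ge1$ be integers. Suppose we are given nonempty sets $X_1,\dots,X_t\subseteq\{-\Delta,\dots,\Delta\}^D$, positive integers $n_1,\dots,n_t$, and a system $\Pi(v,y)$ of integer linear inequalities. Here $v\in\mathbb Z^D$, and $y$ has at most $3D$ integer coordinates. Let $\beta$ be the total bit length of $\Pi$ and the $n_i$.

In time $(2tD\Delta)^{O(D)}\beta^{O(1)}$, we can decide whether $\Pi$ has a solution in which $v$ is a sum of exactly $n_i$ elements of $X_i$ for every $i$, with repetition allowed.

*Proof.* Describe a selection by multiplicities $\lambda=(\lambda_{i,x})$. Its *block sums* are $\sum_x\lambda_{i,x}$, and its *image* is $\sum_{i,x}\lambda_{i,x}x$. Call it *canonical* if it is lexicographically least among nonnegative integer vectors with the same block sums and image. It suffices to look for a canonical solution $\lambda$.

Every integer vector $0\le\lambda'\le\lambda$ is also canonical, since a lexicographically smaller replacement for $\lambda'$ would improve $\lambda$. So distinct subvectors of $\lambda$ with equal block sums have distinct images.

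Suppose $\lambda$ has $p$ disjoint pairs of coordinates, each pair within one block, with all $2p$ entries at least $g$. Split $g$ between the two coordinates of each pair in every possible way, and put zero elsewhere. Counting the images of these subvectors gives
$$(g+1)^p\le(2pg\Delta+1)^D.$$
Let $h=4D\Delta$. The inequality fails for $(g,p)=(h,2D)$, because $(h+1)^2>h^2+1$. It also fails for $(g,p)=(1,h^2)$, because
$$2^{16D\Delta^2}\ge256D^2\Delta^4>2h^2\Delta+1.$$
Call an entry *big* if it is at least $h$. Since $b\le3\lfloor b/2\rfloor$ for $b\ge2$, we obtain two facts:

1. Each block has fewer than $2h^2$ nonzero entries.
2. The blocks with at least two big entries contain fewer than $6D$ big entries in total.

By fact 1, there is an integer vector $\lambda'$ with $\min(\lambda,h)\le\lambda'\le\lambda$ and block sums $n_i'=\min(n_i,2h^3)$. It is canonical. It has the same big coordinates as $\lambda$ and agrees with $\lambda$ elsewhere.

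We can list all canonical vectors with block sums $n_i'$ by dynamic programming. Add the at most $2th^3$ summands one at a time, keeping the lexicographically least vector for each image. This is correct because addition preserves lexicographic order. Each stage has at most $(4th^3\Delta+1)^D$ images.

For each listed vector, fix the entries that are not big. If a block has exactly one big entry, determine it from the required block sum $n_i$. By fact 2, fewer than $6D$ entries remain. Treat them as nonnegative integer variables, and impose the block sums $n_i$ and the system $\Pi$. This integer program has at most $9D$ variables, so the Lenstra–Kannan theorem applies.

Every solution of such a program is a valid selection, and the program for $\lambda'$ admits $\lambda$. ∎

Number the vertices within each component of $G-S$ arbitrarily from 1, and let the vertices of $S$ keep their own names. Put two pieces in the same *class* if their edge lists then coincide. Pieces in one class have the same set $X_P$. The number $t$ of classes is at most $s^2+2^q$.

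**Proposition 7.** Given $S$, we can solve CGE and find the least feasible budget in time
$$(2^{c^2}st)^{O(s^2c^2)}+O(m).$$
In particular, time $2^{O(s^2c^3(s+c))}+O(m)$ suffices.

*Proof.* Radix sorting the edge lists finds the classes and their sizes in time $O(m)$.

For one piece $P$ in each class, list its at most $s^2Lc^L$ excursions of length at most $L$. This determines $H$. Compute $X_P$ by adding excursions one at a time and recording the covered edge set and the type-count vector. There are at most $q$ rounds and $2^q(q+1)^d$ states. List the short tours by testing $(B_0+1)^d$ vectors. These steps fit within the claimed bound.

For each small family $\mathcal F$, apply Lemma 6 in $\mathbb Z^{E(H)}\times\mathbb Z^{\mathcal F}$ with the following sets:

- One set, of multiplicity $k$, contains all pairs $(\sigma,\mathbf e_F)$ where $\sigma$ is a short tour and $F\in\mathcal F$ lies in its support. Here $\mathbf e_F$ is the unit vector of coordinate $F$.
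- Each class of pieces contributes $\{(-x,0):x\in X_P\}$, with multiplicity equal to the size of the class.

Conditions (2), (3) and $y\ge0$ are linear inequalities in the total sum and at most $3d$ variables $y_{F,e}$. By Lemma 5, the instance is feasible exactly when some call succeeds.

We have $d\le D\le4d+1=O(s^2c^2)$. We may take $\Delta=\max\{q,(d+1)M\}$, so $\log\Delta=O(c^2+\log s)$. The multiplicities and $Q$ are at most $2m$.

All calls, including a binary search over $B$, therefore take time $f\log^{O(1)}(2m)$, where $f=(2^{c^2}st)^{O(s^2c^2)}$. For every constant $a$,
$$f\log^a(2m)\le f^2+\log^{2a}(2m)=f^2+O(m).$$
This gives the claimed bound. ∎

**Proof of Theorem 1.** Let $S$ consist of $r$ and the endpoints of a maximal matching, found in linear time. Then $s\le2\,\mathrm{vc}+1$, $c=1$ and $t\le s^2+\tau$. Apply Proposition 7. ∎

**Proof of Theorem 2.** For $p=1,2,\dots$, search for at most $p$ vertices whose deletion leaves components of order at most $p$. To do this, find a connected set of $p+1$ remaining vertices and branch on which one to delete, to depth at most $p$. The search succeeds for some $p\le\mathrm{vi}$ and takes time $(p+1)^{O(p)}m$. Add $r$ to the set found, and apply Proposition 7 with $s\le p+1$ and $c=p$. ∎

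## 4. From 3-SAT to a decomposition into matchings

The notation in Sections 4 and 5 is independent of that in Sections 2 and 3.

An instance of **Matching Decomposition** consists of a matrix $W\in\mathbb N^{R\times C}$ and a list of pairs $(R_u,C_u)$, where $R_u\subseteq R$, $C_u\subseteq C$ and $|R_u|=|C_u|\ge1$. We ask for a perfect matching between $R_u$ and $C_u$ for every $u$, such that the incidence matrices of the matchings sum to $W$.

The instance is *balanced* if each row or column sum of $W$ equals the number of pairs containing that row or column.

**Lemma 8.** 3-SAT with $N$ clauses reduces in polynomial time to balanced Matching Decomposition with $|R|+|C|=O(\sqrt{N/\log N})$.

*Proof.*

**Step 1: three layers of equations.** Assume each clause has exactly three literals, with repetition allowed. For each clause introduce ten binary variables $y_1,\dots,y_5,\bar y_1,\dots,\bar y_5$. The variables $y_1,y_2,y_3$ represent its literals, and $y_4,y_5$ are slack. The equations come in three layers.

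- **Layer 0.** Every pair satisfies $y_j+\bar y_j=1$.
- **Layer 1.** Every clause satisfies $\sum_jy_j=3$ and $\sum_j\bar y_j=2$.
- **Layer 2.** Order the occurrences of each formula variable cyclically. In the pair for occurrence $o$, let $y_o^+$ represent the variable and $y_o^-$ its negation. Require $y_o^++y_{o+1}^-=1$. For the slack pairs, repeat the layer-0 equation.

Layers 0 and 2 make the occurrences consistent. Layer 1 can then be satisfied exactly when every clause has a true literal. So the system is solvable if and only if the formula is satisfiable.

Identify an equation with its set $E$ of variables, treating equations in different layers as distinct. Write it as $y(E)=\rho(E)$. Each layer partitions the $10N$ variables into at most $5N$ equations, whose right-hand sides sum to $5N$. Every binary assignment satisfies $|y(E)-\rho(E)|\le3$.

**Step 2: a detecting matrix.** Define $A_0=(1)$ and
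$$A_{t+1}=\begin{pmatrix}A_t&A_t&A_t&A_t&I\\A_t&-A_t&0&0&0\\A_t&0&-A_t&0&0\\A_t&0&0&-A_t&0\end{pmatrix}.$$
The matrix $A_t$ has $p=4^t$ rows, $K=(t+4)4^{t-1}$ columns, and entries in $\{-1,0,1\}$. It satisfies
$$\delta\in\{-3,\dots,3\}^K,\quad A_t\delta=0\quad\Longrightarrow\quad\delta=0.\tag{4}$$
This is clear for $t=0$. For the induction step, split $\delta$ into five blocks. The last three block rows give $A_t\delta_1=\dots=A_t\delta_4$. The first gives $4A_t\delta_1+\delta_5=0$. Hence $\delta_5$ is divisible by 4 and must vanish. The other blocks then vanish by induction.

Take the least $t$ with $pK\ge5N$, and put $A=A_t$. Then $p=O(\sqrt{N/\log N})$. Within each layer, give the equations distinct labels
$$(h,\kappa)\in\{2,4,\dots,2p\}\times\{1,\dots,K\}.$$

**Step 3: the instance.** Each layer $i\in\mathbb Z_3$ has its own rows, each with a *position*:

- one entry row, of position 0;
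- rows $(j,\epsilon)$ of position $j$, for $1\le j\le p$ and $\epsilon\in\{-1,0,1\}$;
- one exit row for each $h\in\{2,4,\dots,2p\}$, of position $p+1$.

It also has its own *main columns* $1,\dots,3p+1$ and one *link column* $z_i$. There are $O(p)$ rows and columns in total.

Let $E$ be an equation in layer $i$ with label $(h,\kappa)$. We associate with it the following rows and columns:

- $a_0$ is the entry row of layer $i$, and $a_{p+1}$ is its exit row for $h$.
- $a_j$ is its row $(j,A_{j\kappa})$, for $1\le j\le p$.
- $b_j$ is its main column $j+h$, for $1\le j\le p+1$.
- $b_0=z_i$ and $b_{p+2}=z_{i+1}$.

Define two sets of cells, identified with their incidence matrices:
$$T_E=\{(a_j,b_j):0\le j\le p+1\},\qquad F_E=\{(a_j,b_{j+1}):0\le j\le p+1\}.$$
Together they form an alternating path from $z_i$ to $z_{i+1}$. Put
$$W=\sum_E\bigl(\rho(E)\,T_E+(|E|-\rho(E))\,F_E\bigr).$$

For each variable $u$, let $R_u$ and $C_u$ consist of the rows and columns of its three equations. The three paths form one cycle spanning $R_u\cup C_u$. This cycle has exactly two perfect matchings: the *true* matching, formed by the three sets $T_E$, and the *false* matching, formed by the three sets $F_E$.

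The instance is balanced. Each equation $E$ contributes $|E|$ to each of its rows and main columns. Each link column has sum $5N+5N$ and lies in all $10N$ pairs.

A solution of the equations gives a decomposition of $W$: choose the true or false matching for each variable according to its value. We now prove the converse.

**Step 4: every decomposition uses only true and false matchings.** Only cells in the support of $W$ can be used. Such a cell joins a row to a main column of the same layer, or an entry row of layer $i$ to $z_i$, or an exit row of layer $i$ to $z_{i+1}$. Give cells of these three kinds the weights
$$w(a,b)=\begin{cases}(l-j)^2&\text{for a row of position }j\text{ and main column }l,\\0&\text{for an entry row and a link column},\\-(2h+1)(p+1)&\text{for the exit row for }h\text{ and a link column}.\end{cases}$$

For an equation $E$ with label $(h,\kappa)$, put $\alpha_E(a_j)=(2h+1)j$. Put $\beta_E(l)=h(h+1)-(2h+1)l$ on its main columns and $\beta_E=0$ on link columns. For a supported cell whose row and column belong to $E$, define
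$$\varphi_E(a,b)=w(a,b)+\alpha_E(a)+\beta_E(b).$$
This is zero when $b$ is a link column. For a main column $l$,
$$\varphi_E(a_j,l)=(l-j-h)(l-j-h-1)\ge0.$$
Thus $\varphi_E$ is nonnegative and vanishes exactly on $T_E\cup F_E$.

Let $\gamma_E$ be the sum of $\alpha_E$ over the rows of $E$ plus the sum of $\beta_E$ over its main columns. Both $T_E$ and $F_E$ use each of these rows and columns once, so both have $w$-weight $-\gamma_E$. Therefore
$$\langle w,W\rangle=-\sum_E|E|\gamma_E.$$

Take any decomposition of $W$. Charge each cell in the matching of $u$ its value $\varphi_E$, where $E$ is the equation of $u$ in the layer of the cell's row. Since the matchings are perfect, the total charge is
$$\langle w,W\rangle+\sum_u\sum_{E\ni u}\gamma_E=0.$$
Every charge is therefore zero. So the matching of $u$ lies in its cycle and is either true or false. This defines a binary assignment $y$.

**Step 5: the assignment solves the equations.** Fix a layer and an even $h\in\{2,\dots,2p\}$. Let $\delta_\kappa=y(E)-\rho(E)$ if an equation $E$ of this layer has label $(h,\kappa)$. Let $\delta_\kappa=0$ if the label is unused.

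Consider the cell with row $(j,\epsilon)$ and main column $j+h$. It lies in no $F_E$, because there the difference between a main column and the position of its row is odd. It lies in $T_E$ exactly when $E$ is in this layer and has a label $(h,\kappa)$ with $A_{j\kappa}=\epsilon$. Comparing the decomposition with $W$ at this cell gives
$$\sum_{\kappa:A_{j\kappa}=\epsilon}\delta_\kappa=0.$$
Multiplying by $\epsilon$ and summing over $\epsilon$ gives $(A\delta)_j=0$. This holds for all $j$, so $\delta=0$ by (4). Hence every equation is satisfied. ∎

## 5. From matchings to exploration

**Lemma 9.** Balanced Matching Decomposition reduces in polynomial time to CGE on a bipartite graph with $\mathrm{vc}\le|R|+2|C|+1$ and $B\le4|C|+4$.

*Proof.* We may assume the list of pairs is nonempty. Add a row $a^*$. For each column $b$ of odd sum, set $W_{a^*b}=1$ and add the pair $(\{a^*\},\{b\})$. Then discard rows and columns of sum zero. These changes preserve balance and the answer.

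Number the columns $1,\dots,q$. Their sums $d_b$ are positive and even. Set
$$2k=\sum_b d_b,\qquad B=4q+4.$$

**Construction.** We first build an acyclic digraph. Its vertices include $v_1=r,v_2,\dots,v_q$, the rows, the columns, and a vertex $u$ for each pair. A *connector* is a directed path of length two through a new vertex. Add

- $\sum_{b>i}d_b$ connectors from $v_i$ to $v_{i+1}$, for each $i<q$;
- $W_{ai}$ connectors from $v_i$ to row $a$, for all $a$ and $i$;
- arcs $a\to u$ for $a\in R_u$, and arcs $u\to b$ for $b\in C_u$.

Obtain $G$ by forgetting the directions and attaching $d_b(q-b)$ leaves to each column $b$. The graph is simple, connected and bipartite. One side consists of the $v_i$, the rows and the columns, which gives the bound on vc.

In the digraph, $r$ is the only source and has outdegree $2k$. The columns are the sinks, and column $b$ has indegree $d_b$. By balance, every other vertex has equal indegree and outdegree. The arcs therefore decompose into $2k$ directed paths from $r$ to columns.

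Say that such a path has *index* $i$ if $v_i$ is the last of $v_1,\dots,v_q$ on it. Its length is then $2i+2$. In every path decomposition, exactly $d_i$ paths have index $i$. Hence
$$\#\text{arcs}+2\cdot\#\text{leaves}=\sum_b d_b\bigl(2b+2+2(q-b)\bigr)=kB.\tag{5}$$

**From matchings to walks.** For each cell $(a,b)$ in the matching of $u$, take a path of index $b$ that continues through $a$ and $u$ to column $b$. The connector counts allow these paths to partition the arcs.

Pair up the $d_b$ paths ending at $b$. For each pair, one robot follows the first path, visits $2(q-b)$ new leaves, and returns along the second path. Its length is $4b+4+4(q-b)=B$. All edges are covered.

**From walks to matchings.** In any solution, each pendant edge is traversed at least twice. By (5), every robot has length exactly $B$, every pendant edge is traversed exactly twice, and every other edge is traversed exactly once.

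Order the non-sink vertices of the digraph topologically as $w_1=r,w_2,\dots$, and put $V_j=\{w_1,\dots,w_j\}$. Exactly $2k$ edges join $V_j$ to its complement, and all are directed outwards. So if every robot leaves $V_j$, then every robot crosses this cut exactly twice.

We claim that, for every $j$, each robot's walk consists of

1. a directed path from $r$ with only its last vertex outside $V_j$;
2. a possibly trivial walk outside $V_j$;
3. the reverse of another directed path as in item 1.

For $j=1$ this follows from the cut count, since every robot leaves $r$.

Suppose the claim holds for $j$. A robot that never leaves $V_{j+1}$ would consist of two directed paths ending at $w_{j+1}$. A directed path from $r$ to a non-sink has length at most $2q+1$, so this robot would have length less than $B$. Thus every robot leaves $V_{j+1}$ and crosses its cut exactly twice. The middle part of its walk can therefore contain $w_{j+1}$ only as its first or last vertex. Edges from $w_{j+1}$ to the complement of $V_{j+1}$ point outwards, so the two directed paths extend as required. This proves the claim.

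For the last $j$, the complement of $V_j$ consists of disjoint stars centred at the columns. So each robot follows a directed path to one column, visits leaves there, and returns from the same column along a reversed directed path. These $2k$ paths partition the arcs.

Exactly $d_b/2$ robots reach column $b$. Summing their lengths gives
$$\sum_{P\text{ ending at }b}\bigl(2\operatorname{index}(P)+2\bigr)+2d_b(q-b)=\frac{d_b}{2}B.$$
Thus the $d_b$ paths ending at $b$ have average index $b$. The paths ending at column 1 must all have index 1, and they exhaust the $d_1$ paths of that index. By induction on $b$, a path ends at $b$ exactly when it has index $b$.

The paths through each vertex $u$ now define a perfect matching between $R_u$ and $C_u$. The total number of uses of a cell $(a,b)$ equals the number of connectors from $v_b$ to $a$, which is $W_{ab}$. ∎

Lemmas 8 and 9 together prove Theorem 3.

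## 6. The remaining gap

When $\tau$ is polynomial in vc, Theorem 1 gives time $2^{O(\mathrm{vc}^2\log\mathrm{vc})}+O(m)$. In terms of vc alone, the bounds do not meet. Under the Satisfiability Hypothesis, the infimum of the exponents $\alpha$ for which CGE can be solved in time $2^{O(\mathrm{vc}^\alpha)}n^{O(1)}$ lies between 2 and 3.

The only source of the cubic term is the factor $t^{O(D)}$ in Lemma 6. Replacing that factor by a polynomial in $t$ would give time $2^{O(\mathrm{vc}^2\log\mathrm{vc})}+O(m)$ on all graphs.
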